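\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\proofof}[1]{\medskip\noindent\textsc{Proof of #1.}\ }
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}\ }
\newcommand{\QED}{\hfill$\Box$\medskip}

\title{\bf The Supremum of $\gamma$-reflected Gaussian Processes:\\ Asymptotics Uniform in the Tax Rate and the Time Horizon}
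\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Let $W_\gamma$ be the $\gamma$-reflected process with fractional Brownian motion as input. We give a single formula for the exact asymptotics of $\pk(\sup_{t\in[0,T]}W_\gamma(t)>u)$, $u\to\infty$, which holds uniformly over all $\gamma\in[0,1]$ and all $T\in(0,\infty]$. It contains the known asymptotic tax equivalences, covers the time horizons that were left open, and shows how the equivalence breaks down as $\gamma\to1$. We prove the formula for a class of Gaussian inputs with stationary increments, without assuming self-similarity or regular variation.

\section{Introduction}

Let $\{X(t),t\ge0\}$ be a centered Gaussian process with stationary increments, continuous paths, $X(0)=0$ and standard deviation function $\sigma$. For $c>0$ and $\gamma\in[0,1]$ its $\gamma$-reflected process is
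$$W_\gamma(t)=X(t)-ct-\gamma\inf_{s\in[0,t]}(X(s)-cs),\qquad t\ge0 .$$
The process $u-W_\gamma$ models the surplus of an insurer who pays loss-carry-forward tax at rate $\gamma$, and $W_1$ is the content of a fluid queue started empty. We study the ruin probability
$$\psi_{\gamma,T}(u)=\pk\Big(\sup_{t\in[0,T]}W_\gamma(t)>u\Big),\qquad T\in(0,\infty].$$
The main example is the fractional Brownian motion (fBm) $X_H$ with $\sigma(t)=t^H$, $H\in(0,1)$. Put $\alpha=2H$ and $t_0=H/(c(1-H))$, and let $B_\alpha$ be an fBm with variance $t^\alpha$.

For $X=X_H$ and fixed $\gamma\in(0,1)$ and $T$, Hashorva, Ji and Piterbarg (2013) proved that $\psi_{\gamma,T}(u)/\psi_{0,T}(u)$ converges as $u\to\infty$. If $T=\infty$ or $H<1/2$, the limit is the Piterbarg constant $\cP_\alpha^{(1-\gamma)/\gamma}$, where $\cP_\alpha^a=\E\exp\sup_{x\ge0}(\sqrt2B_\alpha(x)-(1+a)x^\alpha)$. For $T<\infty$ it is $2/(2-\gamma)$ if $H=1/2$ and $1$ if $H>1/2$.

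Building on Hashorva and Ji (2014), Liu, Hashorva and Ji (2015) allowed $T=T_u$, provided that either $T_u/u$ has a limit in $[0,t_0)$ or $(T_u-t_0u)/u^H$ has a limit in $(-\infty,\infty]$. They left open the horizons between these two ranges, and the case $\gamma=1$ in the second range. D\c{e}bicki, Hashorva and Liu (2017) extended the result of 2013 to inputs with regularly varying variance, and noted that horizons of order $u$ are outside their approach. For $\gamma=0$ see H\"usler and Piterbarg (1999), Dieker (2005) and D\c{e}bicki and Liu (2018). The stationary version of $W_1$ is treated in Piterbarg (2001), H\"usler and Piterbarg (2004) and D\c{e}bicki and Liu (2016). In all these works $\gamma$ is fixed.

Our principal result places no restriction on $\gamma$ or $T$. To state it, set
$$\tau=\min(T,t_0u),\qquad m=\frac{u+c\tau}{\tau^H},\qquad \Delta=\tau\Big(\frac{\sqrt2}{m}\Big)^{1/H},\qquad b=2^{1/\alpha}m^{2-1/H}\Big(H-\frac{c\tau}{u+c\tau}\Big)\ge0,$$
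and $g_H(x)=x^\alpha+1+\alpha x-(1+x)^\alpha$. For $(\gamma,b)\ne(1,0)$ define
$$\cP(\gamma,b)=\E\exp\Big(\gamma\sup_{x\ge0}\big(\sqrt2B_\alpha(x)-x^\alpha-bx\big)\Big),\qquad
\cK(\gamma,b)=\frac{\cP(\gamma,b)}{\int_0^\infty e^{-(1-\gamma)x^\alpha-bx}\,dx}.$$
Let $\cK(1,0)$ be the Pickands constant $\cH_\alpha=\lim_{S\to\infty}S^{-1}\E\exp\sup_{x\in[0,S]}(\sqrt2B_\alpha(x)-x^\alpha)$. By self-similarity, $\cP(\gamma,0)=\cP_\alpha^{(1-\gamma)/\gamma}$. We write $\Psi$ for the survival function of the $N(0,1)$ law.

\begin{theo}\label{main}
Let $X=X_H$ with $H\in(0,1)$, and put
$$\Lambda_{\gamma,T}(u)=\frac{\cK(\gamma,b)\,\cK(1,b)}{\Delta^2}\iint_{r,s\ge0,\ r+s\le T}\Psi\Big(\frac{u+cr}{r^H}\Big)\exp\Big(-\frac{(1-\gamma)m^2}{2}\,g_H\Big(\frac s\tau\Big)\Big)\,dr\,ds .$$
Then
$$\lim_{u\to\infty}\ \sup_{\gamma\in[0,1],\ T\in(0,\infty]}\ \left|\frac{\psi_{\gamma,T}(u)}{1-e^{-\Lambda_{\gamma,T}(u)}}-1\right|=0 .$$
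\end{theo}

Two consequences are given in Theorem \ref{fbm}. For $H>1/2$, the passage of $\psi_{\gamma,T}/\psi_{0,T}$ from $1$ to the Piterbarg constant takes place inside the range of horizons that was left open. For $H\neq1/2$ and $T=\infty$, the Piterbarg constant gives the correct ratio only as long as $(1-\gamma)u^{2-2H}\to\infty$.

Section 2 states the result for general inputs and then returns to fBm. The proofs are in Section 3. The Appendix collects the Gaussian inequalities we use and a lemma on the constants.

\section{Main Results}

We assume the following about $\sigma$.

\begin{description}
\item[A1.] $\sigma$ is nondecreasing and positive on $(0,\infty)$, and there are $C_0,h>0$ such that $\sigma(\lambda t)\le C_0\lambda^h\sigma(t)$ for all $\lambda\in(0,1]$, $t>0$.
\item[A2.] For some $T_0\ge0$, $\sigma$ is twice continuously differentiable on $(T_0/2,\infty)$. On this interval $t\sigma'(t)/\sigma(t)$ is bounded away from $0$ and $t^2\sigma''(t)/\sigma(t)$ is bounded. Moreover, $\limsup_{t\to\infty}t^2\sigma''(t)/\sigma(t)<0$.
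\end{description}

Let $m_u(t)=(u+ct)/\sigma(t)$. We show below that for large $u$ and every $T\in(T_0,\infty]$ this function has a unique minimizer $\tau$ on $(0,T]$. Set
$$m=m_u(\tau),\qquad\theta=\frac m{\sigma(\tau)},\qquad\beta=\theta\big(m\sigma'(\tau)-c\big)\ge0,\qquad M=\sup_{s\ge0}\Big(\theta X(s)-\frac{\theta^2\sigma^2(s)}2-\beta s\Big),$$
$$g(s)=\frac{\theta^2}2\Big(\sigma^2(s)+\sigma^2(\tau)+2\sigma(\tau)\sigma'(\tau)s-\sigma^2(\tau+s)\Big)_+,\qquad
K_\gamma=\frac{\E e^{\gamma M}}{\int_0^\infty e^{-(1-\gamma)\theta^2\sigma^2(s)/2-\beta s}\,ds},$$
where $x_+=\max(x,0)$. If $\beta=0$, we define $K_1$ instead as the generalized Pickands constant $\lim_{S\to\infty}S^{-1}\E\sup_{s\in[0,S]}e^{\theta X(s)-\theta^2\sigma^2(s)/2}$.

\begin{theo}\label{general}
Assume A1 and A2, and put
$$\Lambda_{\gamma,T}(u)=K_\gamma K_1\iint_{r,s\ge0,\ r+s\le T}\Psi(m_u(r))\,e^{-(1-\gamma)g(s)}\,dr\,ds .$$
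Then, as $u\to\infty$, uniformly in $\gamma\in[0,1]$ and $T\in(T_0,\infty]$,
\begin{equation}\label{unif}
\psi_{\gamma,T}(u)=\big(1-e^{-\Lambda_{\gamma,T}(u)}\big)(1+o(1)).
\end{equation}
Moreover, for each $\gamma_1<1$, uniformly in $\gamma\in[0,\gamma_1]$ and $T\in(T_0,\infty]$,
\begin{equation}\label{ratio}
\psi_{\gamma,T}(u)/\psi_{0,T}(u)=\E e^{\gamma M}+o(1).
\end{equation}
\end{theo}

\begin{remark}
Finite sums of independent fBm's with indices in $(0,1)$ satisfy A1 and A2 with $T_0=0$. Conditions AI--AIII of D\c{e}bicki, Hashorva and Liu (2017) imply A1, by Potter's bounds, and A2 with a large $T_0$, by the monotone density theorem. Thus \eqref{ratio} contains their infinite-horizon tax equivalence and also covers horizons of order $u$. Their assumption that $\sigma^2(t)/t$ has a limit at infinity is not needed.
\end{remark}

We now return to fBm. Write $m_*=c^Hu^{1-H}/(H^H(1-H)^{1-H})$, which is the value of $m$ for $T=\infty$, and
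$$\Theta_H(\lambda)=\int_0^\infty e^{-\lambda g_H(x)}dx\Big/\int_0^\infty e^{-\lambda x^\alpha}dx,\qquad\lambda>0 .$$

\begin{theo}\label{fbm}
Let $X=X_H$ with $H\in(0,1)$, and let $u\to\infty$.

i) For $\gamma\in(0,1)$ we have $\psi_{\gamma,T}(u)/\psi_{0,T}(u)=\cP(\gamma,b)+o(1)$ uniformly in $T\in(0,\infty]$. If $H<1/2$, the ratio tends to $\cP_\alpha^{(1-\gamma)/\gamma}$ uniformly in $T$. If $H>1/2$ and $T=t_0u-yu^{2H-2+1/H}$ with $y\ge0$, it tends to
$$\cP\big(\gamma,\ 2^{1/\alpha}c^{2H}H^{1-2H}(1-H)^{2H-1+1/H}\,y\big).$$

ii) Uniformly in $\gamma\in[0,1)$,
\begin{equation}\label{tax}
\psi_{\gamma,\infty}(u)\sim1-\exp\Big(-\cP(\gamma,0)\,\Theta_H\big((1-\gamma)m_*^2/2\big)\,\psi_{0,\infty}(u)\Big).
\end{equation}
If $H\ne1/2$ and $\gamma=\gamma_u\in(0,1)$ is such that $\psi_{\gamma,\infty}(u)\to0$, then $\psi_{\gamma,\infty}(u)\sim\cP_\alpha^{(1-\gamma)/\gamma}\psi_{0,\infty}(u)$ holds if and only if $(1-\gamma)u^{2-2H}\to\infty$.

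iii) Let $A=t_0u/(m_*\sqrt{H(1-H)})$ and $T=t_0u+xA$ with $x\in\mathbb R$. Then
$$\frac{\psi_{1,T}(u)}{\psi_{0,\infty}(u)}\sim\frac{2^{-1/\alpha}\,\cH_\alpha\,m_*^{1/H-1}}{\sqrt{H(1-H)}}\int_{-\infty}^x\Psi(-y)\,dy .$$
\end{theo}

For fixed $T<\infty$, $b$ tends to $0$, $1$ or $\infty$ according as $H<1/2$, $H=1/2$ or $H>1/2$. Hence i) contains Theorem 1.1 of Hashorva, Ji and Piterbarg (2013).

\medskip\noindent{\bf Example}: For $H=1/2$ we have $\cP(\gamma,b)=(1+b)/(1+b-\gamma)$ and $\Theta_{1/2}\equiv1$. Then \eqref{tax} is the asymptotic form of the exact tax identity $1-\psi_{\gamma,\infty}=(1-\psi_{0,\infty})^{1/(1-\gamma)}$; see Albrecher and Hipp (2007) and Albrecher, Renaud and Zhou (2008).

\begin{remark}
In view of this identity, one may ask whether $-\ln(1-\psi_{\gamma,T})\sim\Lambda_{\gamma,T}$ uniformly. Theorem \ref{main} gives this when $\Lambda_{\gamma,T}$ stays bounded. Without that restriction it is false for $H>1/2$. We do not address it for $H\le1/2$.

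To see the failure, fix $u\ge1$ and $\gamma=1$ and let $T\to\infty$, so that $\Lambda_{1,T}(u)\asymp T$. Write $X_H=X^\circ+\phi X_H(T)$, where $\phi(t)=\Cov(X_H(t),X_H(T))/T^{2H}$ and $X^\circ$ is independent of $X_H(T)$. Then $\phi'\ge H/T$ on $[0,T]$. Take $H'<H$. By self-similarity and H\"older continuity there is a $y$, not depending on $T$, such that with probability at least $1/2$
$$X^\circ(t)-X^\circ(s)\le(\lambda(t-s))^{H'}\le1+\lambda(t-s)\quad\text{for all }0\le s\le t\le T,\qquad\text{where }\lambda=yT^{H/H'-1}.$$
If also $X_H(T)\le-\lambda T/H$, no ruin occurs. Hence $-\ln(1-\psi_{1,T}(u))=O(T^{2H/H'-2H})$, which is $o(T)$ for $H'$ close to $H$.
\end{remark}

\section{Proofs}

Throughout, $\ve=1-\gamma$ and $\|\cdot\|$ is the $L^2$ norm. The positive constants $C$ (large) and $\kappa$ (small) may change between lines and do not depend on $u,\gamma,T$. We write $\delta_R$ for quantities that tend to $0$ as $R\to\infty$, uniformly in $u,\gamma,T$. The facts (G1)--(G4) are stated in the Appendix.

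\proofof{Theorem \ref{main}} Apply Theorem \ref{general} with $\sigma(t)=t^H$ and $T_0=0$. The minimizer of $m_u$ is $\min(T,t_0u)$. The process $\theta X(\Delta\,\cdot)$ has the law of $\sqrt2B_\alpha$, and $\beta\Delta=b$. Hence $\E e^{\gamma M}=\cP(\gamma,b)$ and $K_\gamma=\cK(\gamma,b)/\Delta$. Since $g_H(0)=0$ and $g_H'>0$, we have $g(s)=m^2g_H(s/\tau)/2$. \QED

\proofof{Theorem \ref{general}} We use the double-sum method of Pickands and Piterbarg (see Piterbarg (1996)), with threshold-dependent local processes as in Dieker (2005). What is added is a bound on the variance that is uniform in $(\gamma,T)$, and a limit theorem for the constants $K_\gamma$.

It suffices to show that every sequence of triples $(u,\gamma,T)$ with $u\to\infty$ has a subsequence along which the claims hold. We fix such a sequence and pass to subsequences freely. Until the last paragraph of the proof we assume $(\gamma,T)\ne(1,\infty)$.

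\step{1. Normalization.} Decrease $h$ so that $h\le1/2$ and $t\sigma'\ge h\sigma$ on $(T_0/2,\infty)$. As $\sigma$ is subadditive and nondecreasing,
\begin{equation}\label{sub}
\sigma(\lambda t)\le2\lambda\sigma(t),\qquad\lambda\ge1 .
\end{equation}
Taylor's formula on $[t,2t]$ then gives $t\sigma'\le C\sigma$ on $(T_0/2,\infty)$. For large $t$ we have $(\sigma-t\sigma')'=-t\sigma''\ge\kappa\sigma/t$. Integrating, and using \eqref{sub} and $\sigma(\infty)=\infty$, we find $a\in(0,1)$ and $t_1>T_0$ with
\begin{equation}\label{conc}
\sigma''(t)\le-a\sigma(t)/t^2,\qquad t\sigma'(t)\le(1-a)\sigma(t),\qquad t\ge t_1 .
\end{equation}

The derivative $m_u'$ has the sign of $c\sigma-(u+ct)\sigma'$. This function is negative on $(T_0/2,t_1]$ for large $u$ and is strictly increasing on $[t_1,\infty)$. Also $m_u(\infty)=\infty$. If $T_0>0$, then $\sigma(T_0)\ge2^h\sigma(T_0/2)$, so $m_u>m_u(T_0)$ on $(0,T_0/2]$ for large $u$. Thus $m_u$ has a unique global minimizer $t_u$, and $\tau=\min(T,t_u)$. Moreover $ct_u/(u+ct_u)=t_u\sigma'(t_u)/\sigma(t_u)\in[h,1-a]$. Hence $t_u\asymp u$, $m\to\infty$ and
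$$\rho:=\frac{c\tau}{u+c\tau}\le1-a .$$

The quantities $\psi_{\gamma,T}$, $\Lambda_{\gamma,T}$, $m$ and $M$ do not depend on the units of time and space. We choose the units so that $\tau=1$ and $\sigma(1)=1$. From now on $X$, $\sigma$ and $T\ge1$ denote the rescaled objects; A1 and \eqref{sub} keep their constants. Then $\theta=m$, the boundary $u+ct$ becomes $m\ell(t)$ with $\ell(t)=1-\rho+\rho t$, and
$$\beta=m^2k,\qquad k:=\sigma'(1)-\rho\in[0,C],\qquad k=0\ \text{ if }\ T>1 .$$
Furthermore,
\begin{equation}\label{basic}
x/2\le\sigma(x)\le Cx^h\ \text{ on }[0,1],\qquad|\sigma'|+|\sigma''|+|(\sigma^2)''|\le C\ \text{ on }[1/2,\infty).
\end{equation}

If $\rho\le h/4$, then $T=1$ and $k\ge3h/4$. If $\rho>h/4$, and in particular if $T>1$, the original $\tau$ is of order $u$. Then \eqref{conc} holds on $[\eta,\infty)$ with some $\eta\to0$. So, if $\rho>h/4$, then for each fixed $x_0\in(0,1)$ and all large $u$,
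\begin{equation}\label{large}
\frac{\sigma(x)}x\ge\frac{\sigma(x_0)}{2x_0}\ge\frac{x_0^{-a}}2\quad(x\le x_0),\qquad\sigma(x)\le x^{1-a},\quad|(\sigma^2)''(x)|\le Cx^{-2a}\quad(x\ge1).
\end{equation}

Put $D=\ell-\sigma$ and $d(t)=k|t-1|+\min(|t-1|,|t-1|^2)$. We claim that
\begin{equation}\label{D}
D(t)\ge\kappa\,d(t)\quad\text{for }t\in[0,1],\text{ and for all }t\ge0\text{ if }T>1 .
\end{equation}
If $\rho\le h/4$, then $\sigma(t)\le t^h\le1-h(1-t)$ on $[1/2,1]$ and $\sigma(t)\le1-h/2$ on $[0,1/2]$. So $D(t)\ge h(1-t)/4$. If $\rho>h/4$, then $D(1)=0$, $D'(1)=-k$, $D''\ge a/4$ on $[\eta,2]$, $D$ is convex on $[\eta,\infty)$, and $D\ge a-C\eta^h$ on $[0,\eta]$. In both cases \eqref{D} follows.

\step{2. The field and its variance.} For $z=(s,t)$ in $\cD=\{0\le s\le t\le T\}$ write $r=t-s$ and
$$L(z)=\ve\ell(t)+\gamma\ell(r)=\ell(r)+\rho\ve s\ge a,\qquad V(z)=\|X(t)-\gamma X(s)\|,\qquad\xi(z)=\frac{X(t)-\gamma X(s)}{L(z)} .$$
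Then $\psi_{\gamma,T}(u)=\pk(\sup_\cD\xi>m)$. Define $Q$ and $p$ by
$$\Var\xi(z)=\frac{m^2}{m^2+2Q(z)},\qquad p(t)=Q(0,t)=\frac{m^2}2\Big(\frac{\ell^2(t)}{\sigma^2(t)}-1\Big).$$
Let $G(s)=\sigma^2(s)$ for $s\le1$ and $G(s)=s$ for $s\ge1$. Then $\kappa\lambda^{2h}\le G(\lambda s)/G(s)\le4\lambda^2$ for $\lambda\ge1$. The widths of the relevant region in the variables $r$ and $s$ will be
$$w_2=\frac1{m+\beta},\qquad w_1=\min(T-1+w_2,\ B),\qquad\text{where }B=\sup\{s:\ve m^2G(s)\le1\}.$$
Set $\omega(z)=s/w_1+|r-1|/w_2$ and $\cC_R=\{z\in\cD:\omega(z)\le R\}$.

\begin{lem}\label{global}
On $\cD$ we have $Q\ge0$ and $p(r)+\ve g(s)\ge\kappa\,\omega(z)^{2ha}-C$. If $\gamma\ge\gamma_0>0$, then also $Q(z)\ge\kappa\,\omega(z)^{2ha}-C$, with constants depending on $\gamma_0$.
\end{lem}

\proofof{Lemma \ref{global}} Put $\Sigma=\ve\sigma(t)+\gamma\sigma(r)$ and $N=\sigma^2(s)-(\sigma(t)-\sigma(r))^2\ge0$. Then
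$$V^2=\ve\sigma^2(t)+\gamma\sigma^2(r)-\gamma\ve\sigma^2(s)=\Sigma^2-\gamma\ve N .$$
With $E=\ve d(t)+\gamma d(r)$, \eqref{D} gives $L-\Sigma\ge\kappa E$, so $Q\ge0$. Also $L\le2+E$.

Let $\gamma\ge\gamma_0$ and $E'=d(r)+\ve G(s)$. We first check that $E'\le C(E+\ve N)$ and $E'\le C(E+1)$.
\begin{itemize}
\item If $s\ge2$, then $G(s)\le2d(t)$.
\item If $s\le2$ and $|r-1|>1/2$, then $G(s)\le2\le CE$.
\item If $s\le2$ and $|r-1|\le1/2$, then $G(s)\le2$, $G(s)\le2N+Cs^2$ by \eqref{basic}, and $s^2\le C(d(t)+d(r))$.
\end{itemize}
If $E$ is below a fixed constant, then $Q\ge m^2(L^2-V^2)/(2L^2)\ge\kappa m^2(E+\ve N)$. If $E$ is large, then $T>1$, and \eqref{large} gives $\sigma\le C\ell^{1-a}$. By concavity $V\le\Sigma\le CL^{1-a}$. Since $L\ge\kappa E$, we get $Q\ge\kappa m^2E^{2a}$. In both cases
\begin{equation}\label{QE}
Q(z)\ge\kappa m^2\min(E',E'^a).
\end{equation}

The same lower bound holds for $p(r)+\ve g(s)$. Indeed, \eqref{QE} with $s=0$ gives $p(r)\ge\kappa m^2\min(d(r),d(r)^a)$. Taylor's formula gives $g(s)\ge m^2(\sigma^2(s)-Cs^2)/2$. If $T=1$, then $s\le1-r$, so $m^2s^2\le Cp(r)$, and the bound follows. If $T>1$, then $\sigma'(1)=\rho$, and $\sigma(1+s)-1\le\sigma(s)$ yields $g(s)\ge m^2D(1+s)\ge\kappa m^2\min(s,s^2)$. Together with the Taylor bound this gives $g\ge\kappa m^2G$.

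Finally, $m^2\min(E',E'^a)\ge(m^2E')^a-1$ and $m^2d(r)\ge|r-1|/w_2-1$. If $w_1=B$, then $\ve m^2G(s)\ge\kappa(s/w_1)^{2h}-C$. Otherwise $s\le T-r$ gives $s/w_1\le1+|r-1|/w_2$. Thus $m^2E'\ge\kappa\omega^{2h}-C$, and the lemma follows. \QED

\step{3. The local scale.} Let $q\in(0,1)$ solve $m\sigma(q)+\beta q=1$. One of the two summands is at least $1/2$, and $\ve m^2G(q)\le1$. With \eqref{basic} we obtain
\begin{equation}\label{q}
\kappa m^{-1/h}\le q\le2\min(w_1,w_2),\qquad mq\to0 .
\end{equation}
For the last claim use $mq\le m/\beta$ if $\rho\le h/4$, and $mq\le q/\sigma(q)$ with \eqref{large} otherwise.

Put $Z_u(x)=mX(qx)$, $v_u(x)=\Var Z_u(x)$ and $\mu_u=\beta q$. Then $v_u(1)=(1-\mu_u)^2$ and
\begin{equation}\label{v}
v_u(x)\le C(x^{2h}+x^2),\qquad v_u(x)\ge\kappa v_u(1)x^{2h}\quad(x\ge1).
\end{equation}
The functions $\sqrt{v_u}$ are subadditive, hence equicontinuous. Along a subsequence, $\gamma\to\gamma_*$, $\mu_u\to\mu$ and $v_u\to v$ locally uniformly. Then $Z_u$ converges weakly to a continuous centered Gaussian process $Z$ with stationary increments and variance $v$, possibly $v\equiv0$. Define
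$$f(x)=\mu x+\frac{1-\gamma_*}2v(x),\qquad\cA_\lambda[S]=\E\exp\Big(\lambda\sup_{x\in[0,S]}\big(Z(x)-v(x)/2-\mu x\big)\Big).$$
There are three cases. The stated orders follow from \eqref{q}, \eqref{v} and $q/w_2=mq+\mu_u$.
\begin{itemize}
\item[(I)] $\mu>0$. Then $T=1$ and $w_1\asymp w_2\asymp q$.
\item[(II)] $\mu=0$ and $\gamma_*<1$. Then $w_1\asymp q=o(w_2)$.
\item[(III)] $\mu=0$ and $\gamma_*=1$. Then $q=o(\min(w_1,w_2))$ and $f\equiv0$.
\end{itemize}
On $\cC_R$, for fixed $R$, we have $\ve m^2G(s)=O(1)$. Therefore
\begin{equation}\label{core}
|r-1|=O(1/m),\qquad\ve(s+\sigma(s))=O(\sqrt\ve/m+1/m^2),\qquad\ve s=o(1/m),
\end{equation}
where the last relation uses $s=O(q)$ in cases (I) and (II).

\begin{lem}\label{local}
Uniformly on $\cC_R$ we have $p(r)+\ve g(s)=O(1)$ and $Q=O(1)$. In cases (I) and (II),
$$Q(z)=p(t)+\gamma_*f(s/q)+o(1),\qquad p(r)+\ve g(s)=p(t)+f(s/q)+o(1).$$
In case (III), $Q(z)=p(r)+\ve g(s)+o(1)$. Further, let $z_0=(s_0,t^\circ)$ and $z=(s_0+qx,t^\circ-qy)$ lie in $\cC_R$, with $x,y\in[0,S]$ and with $s_0=0$ in cases (I) and (II). Then
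\begin{equation}\label{osc}
Q(z)-Q(z_0)=\gamma_*f(x)+\mu y+o(1).
\end{equation}
\end{lem}

\proofof{Lemma \ref{local}} We have $p(1)=0$, $p'(1)=-\beta$, and $|p''|\le Cm^2$ near $1$. Also $g\le Cm^2G$. Hence $p(r)+\ve g(s)=O(1)$. Next,
$$L^2-V^2=\ell^2(r)-\sigma^2(r)+\ve\big[2\rho s\ell(r)-\sigma^2(r+s)+\sigma^2(r)+\gamma\sigma^2(s)\big]+\ve^2\rho^2s^2 .$$
The $r$-derivative of the bracket is $O(s)$. At $r=1$ the bracket equals $2\tilde g(s)/m^2-2ks-\ve\sigma^2(s)$, where $\tilde g$ is $g$ without the positive part. The functions $g$ and $\tilde g$ can differ only if $T=1$. In that case $s=O(1/m)$ and $\ve(g-\tilde g)\le C\ve m^2s^2=o(1)$. By \eqref{core},
$$\frac{m^2}2(L^2-V^2)=p(r)+\ve g(s)-\ve\beta s-\frac{\ve^2m^2\sigma^2(s)}2+o(1).$$
Here $\beta s\le R$, because $\beta>0$ forces $w_1\le w_2\le1/\beta$. So the right side is bounded. As $L\to1$, we get $V\to1$, and the right side equals $Q(z)+o(1)$.

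In case (III) the two negative terms tend to $0$ by \eqref{core}. In cases (I) and (II) we have $s=O(q)=o(1/m)$. Then $g(s)=v(s/q)/2+o(1)$ and $p(r)=p(t)+\mu s/q+o(1)$, which gives both expansions.

For \eqref{osc}, use $p'=-\beta+O(m)$ and $mq\to0$. In case (III) we also need
$$\ve|g(s)-g(s_0)|\le\ve m^2\sigma(Sq)\sigma(s)+C\ve m^2sSq,\qquad s=s_0+qx .$$
The right side tends to $0$ by \eqref{core}, since $m\sigma(Sq)=O(1)$. \QED

Let $I=\iint_\cD e^{-p(r)-\ve g(s)}\,ds\,dt$. The set $\cC_2$ contains $\{s\le w_1/2,\ w_2/2\le1-r\le w_2\}$. So the two lemmas show that $I\asymp w_1w_2$, and that $\cD\setminus\cC_R$ contributes at most $\delta_Rw_1w_2$ to $I$. We shall use the inequality
\begin{equation}\label{mills}
\Psi(y)\le\Psi(x)e^{-(y^2-x^2)/2},\qquad y\ge x\ge0 .
\end{equation}
It gives $\Psi(m_u(r))\le\Psi(m)e^{-p(r)}$, with asymptotic equality on $\cC_R$. By Lemma \ref{const} in the Appendix, $qK_\gamma\asymp qK_1\asymp1$. Therefore
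\begin{equation}\label{Lam}
\Lambda_{\gamma,T}(u)\sim K_\gamma K_1\Psi(m)I\asymp\cN:=\Psi(m)\frac{w_1w_2}{q^2}.
\end{equation}

\step{4. Cells and blocks.} In this step $\gamma_*>0$, and $m'=m+o(1/m)$ is any level. Take the square grid of mesh $q$ through $(0,T)$, or through $(0,1)$ if $T=\infty$. We call the intersections of its squares with $\cD$ \emph{cells}.

On a cell, $L\ge a$, $\|\xi\|\le1$, \eqref{basic} and \eqref{v} give $m\|\xi(z)-\xi(z')\|\le C(|z-z'|/q)^h$. By (G2), the supremum of $\xi$ over a cell has mean at most $C/m$. By (G1) and \eqref{mills}, for cells $J$ and $J'$,
\begin{align}
\pk\big(\sup\nolimits_J\xi>m'\big)&\le C\Psi(m)\exp\big(-\tfrac12\inf\nolimits_JQ\big),\label{cell}\\
\pk\big(\sup\nolimits_J\xi>m',\ \sup\nolimits_{J'}\xi>m'\big)&\le C\Psi(m)\exp\Big(-\frac{m^2}{16}\inf_{z\in J,\,z'\in J'}\|\xi(z)-\xi(z')\|^2\Big).\label{pair}
\end{align}
The second bound comes from the field $(\xi(z)+\xi(z'))/2$, whose variance is at most $1-\|\xi(z)-\xi(z')\|^2/4$. The function $\omega$ varies by a bounded amount on each cell. So summing \eqref{cell} with the help of Lemma \ref{global} yields
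\begin{equation}\label{out}
\pk\big(\sup\nolimits_{\cD\setminus\cC_R}\xi>m\big)\le\delta_R\cN .
\end{equation}

A \emph{block} with corner $z_0=(s_0,t^\circ)$ is a union of cells of the form $[s_0,s_0+S_1q]\times[t^\circ-Sq,t^\circ]$, with fixed integers $S_1,S$. In cases (I) and (II) we always take $s_0=0$, and in case (III) we take $S_1=S$.

\begin{lem}\label{block}
Uniformly over blocks $\Pi\subset\cC_R$,
\begin{equation}\label{one}
\pk\big(\sup\nolimits_\Pi\xi>m'\big)\sim\Psi(m)e^{-Q(z_0)}\cA_{\gamma_*}[S_1]\,\cA_1[S].
\end{equation}
Suppose $\mu=0$. Consider any nonempty family of non-overlapping blocks in $\cC_R$ whose union has diameter at most a fixed power of $m$. Then, uniformly over such families,
\begin{equation}\label{many}
\pk\big(\sup\nolimits_{\bigcup\Pi}\xi>m'\big)=\big(1+O(1/S)+o(1)\big)\sum_\Pi\pk\big(\sup\nolimits_\Pi\xi>m'\big).
\end{equation}
The constant in $O(1/S)$ may depend on $R$, and in case (II) on $S_1$.
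\end{lem}

\proofof{Lemma \ref{block}} Write $z=(s_0+qx,t^\circ-qy)$ and $\xi_0=\xi(z_0)$. On $\Pi$ we have $L\to1$, and $L$ varies by $O(q)=o(1/m)$. By \eqref{basic}, increments of $X$ near $s_0$ and near $t^\circ$ have covariance $O(q^2)=o(m^{-2})$. Hence $m(\xi(z)-\xi_0)$ converges weakly to $\gamma_*Z(x)+Z'(y)$, where $Z'$ is an independent copy of $Z$.

Decompose $m\xi(z)=\chi(z)+(1-e(z)/m^2)m\xi_0$, with $\chi$ independent of $\xi_0$. By \eqref{osc}, uniformly on $\Pi$,
$$e(z)=\frac{m^2\big(\|\xi(z)-\xi_0\|^2+\Var\xi_0-\Var\xi(z)\big)}{2\Var\xi_0}\to\frac{\gamma_*^2v(x)+v(y)}2+\gamma_*f(x)+\mu y .$$
Thus $\chi$ has the same weak limit as $m(\xi-\xi_0)$.

Condition on $\xi_0=m'-w/m$. The density of $w$ equals $\Psi(m)e^{-Q(z_0)}e^w(1+o(1))$ for fixed $w$, and is at most $C\Psi(m)e^{w+|w|/2}$ for all $w$. The event in \eqref{one} becomes
$$\sup_{z\in\Pi}\big(\chi(z)-e(z)(mm'-w)/m^2\big)>w .$$
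By (G1) and (G2) its probability is at most $Ce^{-\kappa w^2}$ for $w>0$. Dominated convergence gives \eqref{one}, because $\gamma_*^2v/2+\gamma_*f=\gamma_*(v/2+\mu x)$.

For \eqref{many} we first show that for $z,z'\in\cC_R$
\begin{equation}\label{sep}
m^2\|\xi(z)-\xi(z')\|^2\ge\kappa\min\big(m^2,(|z-z'|/q)^{2h}\big)-C .
\end{equation}
Let $U(z)=X(t)-X(s)$. By \eqref{core}, $\|\xi(z)-U(z)\|=O(1/m)$, so it suffices to prove \eqref{sep} for $U$. Put $x=|s-s'|$ and $y=|t-t'|=x+O(1/m)$. For $x\le1/4$, \eqref{basic} gives
$$\|U(z)-U(z')\|^2\ge\sigma^2(x)+\sigma^2(y)-C_1x^2-O(m^{-2}).$$
If $T=1$, then $x=O(1/m)$, and \eqref{sep} follows from \eqref{v}. If $T>1$, then by \eqref{large} there is a fixed $x_0\le1/4$ with $C_1x^2\le\sigma^2(x)/2$ for $x\le x_0$. So \eqref{sep} again follows for such $x$.

For $x>x_0$ consider $\nu(x)=\|X(x+1)-X(x)-X(1)\|$. This function is subadditive. By the last bound in \eqref{large}, it is at least $1$ for all $x$ beyond some constant $x_1$. Hence $\nu(x)\ge1/\lceil x_1/x_0\rceil$ for $x\ge x_0$. Since $\|U(z)-U(z')\|=\nu(x)+o(1)$, \eqref{sep} is proved.

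Now apply Bonferroni's inequality, and bound the double sum by the sum of \eqref{pair} over pairs of cells in different blocks. By \eqref{sep}, a pair at distance $jq$ contributes at most $C\Psi(m)(e^{-\kappa j^{2h}}+e^{-\kappa m^2})$. The number of cells is polynomial in $m$, so the terms $e^{-\kappa m^2}$ contribute $o(\Psi(m))$ in total. The other terms contribute $O(\Psi(m))$ per block in case (II) and $O(S\Psi(m))$ per block in case (III). By \eqref{one} and Lemma \ref{const}, each block has probability at least $\kappa S\Psi(m)$ in case (II) and $\kappa S^2\Psi(m)$ in case (III). This proves \eqref{many}. \QED

\step{5. Cases (I) and (II).} Here $\cN\to0$. The rectangles $\mathcal R_R=\{s\le Rq,\ |t-1|\le Rw_2,\ t\le T\}$ can replace the sets $\cC_R$, since each set of either family lies in a set of the other. Put
$$F=\int_0^Te^{-p(t)}dt\asymp w_2,\qquad\Lambda^0=K_1\Psi(m)F .$$
Note that $\Lambda^0$ does not depend on $\gamma$. Lemmas \ref{global} and \ref{local} give $I\sim qF\int_0^\infty e^{-f}$. By \eqref{Lam} and Lemma \ref{const},
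\begin{equation}\label{L0}
\Lambda_{\gamma,T}(u)\sim\cA_{\gamma_*}[\infty]\,\Lambda^0,\qquad\E e^{\gamma M}\to\cA_{\gamma_*}[\infty].
\end{equation}
We claim that
\begin{equation}\label{P0}
\psi_{\gamma,T}(u)\sim\cA_{\gamma_*}[\infty]\,\Lambda^0 .
\end{equation}

Let first $\gamma_*>0$. In case (I) use the single block with corner $(0,1)$ and $S_1=S$. Letting $S\to\infty$ in \eqref{one} and using \eqref{out}, we get $\psi_{\gamma,T}(u)\sim\cA_{\gamma_*}[\infty]\cA_1[\infty]\Psi(m)$. Since $F\sim1/\beta$ and $K_1\sim\beta\cA_1[\infty]$, this is \eqref{P0}.

In case (II) cover $\mathcal R_R$ by blocks with $S_1=R$. By Lemma \ref{block}, the probability that $\xi$ exceeds $m$ on their union is
$$\big(1+O(1/S)+o(1)\big)\,\cA_{\gamma_*}[R]\,\frac{\cA_1[S]}{Sq}\,\Psi(m)\int_{|t-1|\le Rw_2,\ t\le T}e^{-p(t)}dt .$$
Let $u\to\infty$, then $S\to\infty$, then $R\to\infty$. By \eqref{out} and Lemma \ref{const} we obtain \eqref{P0}.

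Now let $\gamma_*=0$. The field $\xi(0,t)$ does not depend on $\gamma$. Running the lower bound above with $\gamma=1/2$ and $S_1=0$ gives $\liminf\psi_{0,T}/\Lambda^0\ge1$. For any fixed $\gamma'\in(0,1)$ we eventually have $\psi_{0,T}\le\psi_{\gamma,T}\le\psi_{\gamma',T}\sim\cA_{\gamma'}[\infty]\Lambda^0$. Since $\cA_{\gamma'}[\infty]\to1$ as $\gamma'\to0$, \eqref{P0} holds again.

In particular $\psi_{0,T}(u)\sim\Lambda^0$. So \eqref{L0} and \eqref{P0} prove \eqref{ratio}, and they prove \eqref{unif} in cases (I) and (II).

\step{6. Case (III).} Tile the plane by blocks and keep those that meet $\cC_R$. For large $u$ they lie in $\cC_{R+1}$. By Lemma \ref{local} and \eqref{one},
$$\sum_\Pi\pk\big(\sup\nolimits_\Pi\xi>m'\big)\sim\Big(\frac{\cA_1[S]}{Sq}\Big)^2\Psi(m)\iint_{\bigcup\Pi}e^{-p(r)-\ve g(s)}\,ds\,dt .$$
By \eqref{Lam} and Lemma \ref{const}, the ratio of this sum to $\Lambda_{\gamma,T}(u)$ tends to $1$ when $u\to\infty$, then $S\to\infty$, then $R\to\infty$.

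Put $n=m^{4/a}$. If $w_1\le n^4$, then $\cN\to0$, and \eqref{unif} follows from \eqref{many} and \eqref{out}.

Suppose that $w_1>n^4$ and that $\Lambda_{\gamma,T}(u)$ is bounded. Then $T>1$, $\ve\le1/w_1$, and $w_1\le C/\Psi(m)$ by \eqref{Lam}. Arrange the columns of blocks, from left to right, in groups of width about $n^2$ separated by gaps of width about $n$. The blocks in the gaps have total probability $O(\cN/n)$ and can be discarded. Let $\pi_j(m')$ be the probability that $\xi$ exceeds $m'$ on the $j$th group. Formula \eqref{many} applies to each group, and $\max_j\pi_j(m')\to0$.

For $z,z'$ in different groups, \eqref{large} gives $|\Cov(U(z),U(z'))|\le Cn^{-2a}$ and $\ve\sigma(s)\le Cw_1^{-a}$. Since $L\xi=U+\ve X(s)$,
$$|\Cov(\xi(z),\xi(z'))|\le\varrho^2,\qquad\varrho:=m^{-3}.$$
Let $\tilde\xi$ have the law of $\xi$ on each group and be independent between groups. Let $Y_0,Y_1,\dots$ be independent $N(0,1)$ variables, independent of both fields. By (G3), the supremum over all groups of $\xi+\varrho Y_j$, with $Y_j$ used on group $j$, is stochastically larger than that of $\tilde\xi+\varrho Y_0$. Likewise, the supremum of $\xi+\varrho Y_0$ is stochastically smaller than that of $\tilde\xi+\varrho Y_j$.

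There are at most $C/\Psi(m)$ groups. So $\max_j|Y_j|\le2m$ except with probability $C\Psi(2m)/\Psi(m)=o(\Psi(m))$. Hence, up to errors $o(\Psi(m))$, the probability that $\xi$ exceeds $m$ on some group lies between
$$1-\prod_j\big(1-\pi_j(m+4m^{-2})\big)\qquad\text{and}\qquad1-\prod_j\big(1-\pi_j(m-4m^{-2})\big).$$
Both levels are of the form $m+o(1/m)$. Also $\Psi(m)\le C\cN\le C(1-e^{-\Lambda_{\gamma,T}(u)})$. Combining these bounds with \eqref{many} and \eqref{out} gives \eqref{unif}.

It remains to treat sequences with $\Lambda_{\gamma,T}(u)\to\infty$. This includes $(\gamma,T)=(1,\infty)$, where $\Lambda_{\gamma,T}(u)=\infty$. Here $T>1$. Replacing $T$ by $T'\in[1,T]$ leaves $\tau,m,\beta,g,K_\gamma,K_1$ unchanged. The quantity $\Lambda_{\gamma,T'}(u)$ is continuous in $T'$, and $\Lambda_{\gamma,1}(u)\to0$. So for any $\lambda>0$ we can choose a finite $T'\le T$ with $\Lambda_{\gamma,T'}(u)=\lambda$. Then $\psi_{\gamma,T}(u)\ge\psi_{\gamma,T'}(u)\to1-e^{-\lambda}$. As $\lambda$ is arbitrary, $\psi_{\gamma,T}(u)\to1$. \QED

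\proofof{Theorem \ref{fbm}} We return to the original units.

i) The first claim is \eqref{ratio}. By dominated convergence, $\cP(\gamma,b)$ is continuous in $b\ge0$ and tends to $1$ as $b\to\infty$. If $H<1/2$, then $b\le Cm_*^{2-1/H}\to0$. For $H>1/2$ insert $T$ into
$$b=2^{1/\alpha}m^{2-1/H}\,\frac{c(1-H)(t_0u-T)}{u+cT},$$
and use $m\sim m_*$ and $u+cT\sim u/(1-H)$.

ii) For $T=\infty$ we have $b=0$, and the double integral factorizes:
$$\Lambda_{\gamma,\infty}(u)=\cP(\gamma,0)\,\Theta_H\big((1-\gamma)m_*^2/2\big)\,\frac{\cH_\alpha}\Delta\int_0^\infty\Psi(m_u(r))\,dr .$$
The function $g_H$ is increasing, with $g_H(x)\sim x^\alpha$ at $0$ and $g_H(x)\asymp\max(x,x^\alpha)$ at infinity if $\alpha\le1$, while $g_H(x)\sim\alpha x$ at infinity if $\alpha>1$. In all cases $g_H(x)\asymp x$ at infinity. Hence $\Theta_H(\lambda)\to1$ as $\lambda\to\infty$, and $\Theta_H(\lambda)\asymp\lambda^{1/\alpha-1}$ as $\lambda\to0$.

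Taking $\gamma=0$ shows that $\psi_{0,\infty}(u)\sim\cH_\alpha\Delta^{-1}\int_0^\infty\Psi(m_u(r))\,dr$, and \eqref{tax} follows. Since $g_H(x)-x^\alpha$ has the sign of $1-\alpha$, we have $\Theta_H>1$ for $H>1/2$ and $\Theta_H<1$ for $H<1/2$. By continuity, for $H\ne1/2$, $\Theta_H(\lambda)\to1$ if and only if $\lambda\to\infty$.

iii) Here $m\sim m_*$, $\tau\sim t_0u$ and $b=O(m^{1-1/H})\to0$. So $\cK(1,b)\to\cH_\alpha$ by Lemma \ref{const}. Moreover $m_u(t_0u+yA)^2=m_*^2+y^2+o(1)$ for fixed $y$. By dominated convergence, justified by Lemma \ref{global} and \eqref{mills},
$$\frac{\int_0^T(T-r)\Psi(m_u(r))\,dr}{\int_0^\infty\Psi(m_u(r))\,dr}\sim A\int_{-\infty}^x(x-y)\frac{e^{-y^2/2}}{\sqrt{2\pi}}\,dy=A\int_{-\infty}^x\Psi(-y)\,dy .$$
Since $A/\Delta\sim2^{-1/\alpha}m_*^{1/H-1}/\sqrt{H(1-H)}$ and $\Lambda_{1,T}(u)\to0$, the claim follows. \QED

\section{Appendix}

Let $\eta$ be a continuous centered Gaussian field on a compact set, and let $z_0$ be a point of that set.

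\begin{description}
\item[(G1)] If $\Var\eta\le\nu^2$, then $\pk(\sup\eta>\E\sup\eta+x)\le\Psi(x/\nu)$ for $x\ge0$. This is the isoperimetric inequality of Borell (1975), combined with the fact that the median of $\sup\eta$ does not exceed its mean (Kwapie\'n (1994)).
\item[(G2)] If the index set lies in $[0,S]^d$ and $\|\eta(z)-\eta(z')\|\le A|z-z'|^h$, then $\E\sup\eta\le C(d,h,S)A$. This is Dudley's bound; see Adler and Taylor (2007). With (G1), it bounds each exponential moment of $\sup(\eta-\eta(z_0))$ in terms of $d,h,S,A$.
\item[(G3)] If $\tilde\eta$ is another such field with the same variances and pointwise larger covariances, then $\pk(\sup\tilde\eta>x)\le\pk(\sup\eta>x)$ for all $x$. This is Slepian's inequality; see Adler and Taylor (2007).
\item[(G4)] $\E\sup e^{\eta-\Var\eta/2}$ does not change if $\eta$ is replaced by $\eta-\eta(z_0)$. This follows by changing the measure with density $e^{\eta(z_0)-\Var\eta(z_0)/2}$; compare Dieker and Yakir (2014).
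\end{description}

The next lemma uses the notation and the subsequence of Step 3. Since $q$, $v_u$ and $\mu_u$ do not depend on $\gamma$, it also applies with $\gamma\equiv1$, and so gives the limit of $qK_1$.

\begin{lem}\label{const}
i) If $\mu>0$ or $\gamma_*<1$, then $\E e^{\gamma M}\to\cA_{\gamma_*}[\infty]<\infty$ and $qK_\gamma\to\cA_{\gamma_*}[\infty]/\int_0^\infty e^{-f}$.

ii) If $\mu=0$, then $\cH:=\lim_{S\to\infty}\cA_1[S]/S=\inf_S\cA_1[S]/S$ lies in $(0,\infty)$. If also $\gamma_*=1$, then $qK_\gamma\to\cH$.
\end{lem}

\proofof{Lemma \ref{const}} Put $f_u(x)=\mu_ux+\ve v_u(x)/2$ and $\cE=\exp(\gamma Z_u-\gamma^2v_u/2)$. Then
$$e^{\gamma M}=\sup_{x\ge0}e^{-\gamma f_u(x)}\cE(x),\qquad qK_\gamma=\E e^{\gamma M}\Big/\int_0^\infty e^{-f_u}\quad\text{unless }f_u\equiv0 .$$
By (G4), $\cH_u[S]:=\E\sup_{[y,y+S]}\cE$ does not depend on $y$. By (G2), the suprema over a fixed interval $[0,S]$ are uniformly integrable, so their expectations converge along with $Z_u$.

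i) By \eqref{v}, $f_u(x)\ge\kappa x^{2h}$ for $x\ge1$. Hence $\int e^{-f_u}\to\int e^{-f}$. If $\gamma_*>0$, the range $x\ge S$ contributes at most $\cH_u[1]\sum_{j\ge S}e^{-\gamma\kappa j^{2h}}$ to $\E e^{\gamma M}$. This tends to $0$ uniformly as $S\to\infty$, and the claim follows. If $\gamma_*=0$, use $1\le\E e^{\gamma M}\le(\E e^{M/2})^{2\gamma}$.

ii) The function $\cA_1$ is subadditive by (G4), which gives the limit. We use the inequality
\begin{equation}\label{bonf}
\max_jA_j\ge\sum_jA_j-\sum_{i<j}\min(A_i,A_j),\qquad A_j\ge0 .
\end{equation}
Take $A_j=e^{Z(jS)-v(jS)/2}$. Then $\E\min(A_i,A_j)\le\E\sqrt{A_iA_j}=e^{-v(|i-j|S)/8}$. By \eqref{v}, this gives $\cH\ge1/(2S)$ for a large $S$.

Now let $\gamma_*=1$. For integers $i<j$, apply (G4) and (G2) to the field $\gamma(Z_u(x)+Z_u(x'))/2$ on $[i,i+1]\times[j,j+1]$. This gives
$$\E\min\Big(\sup_{[i,i+1]}\cE,\ \sup_{[j,j+1]}\cE\Big)\le\E\sup_{x,x'}\sqrt{\cE(x)\cE(x')}\le Ce^{-\gamma^2v_u(j-i-1)/8}\le Ce^{-\kappa(j-i)^{2h}} .$$
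The sum of these bounds over $i<0\le j$ is finite. Let $w\ge0$ be nonincreasing and integrable, and let $S$ be an integer. The union bound, and \eqref{bonf} with $A_j=w((j+1)S)\sup_{[jS,(j+1)S]}\cE$, yield
$$(\cH_u[S]-C)\sum_{j\ge1}w(jS)\le\E\sup_{x\ge0}w(x)\cE(x)\le\cH_u[S]\sum_{j\ge0}w(jS),$$
with $C$ independent of $S$.

If $f_u\equiv0$, let $w$ be the indicator of a long interval. This gives $|qK_1-\cH_u[S]/S|\le C/S$.

Otherwise take $w=e^{-\gamma f_u}$. Since $f_u\to0$ locally uniformly, $\int w\to\infty$, and both sums are asymptotic to $S^{-1}\int w$. Choose $x_u$ with $f_u(x_u)=1$. Then $\int e^{-f_u}\ge x_u/e$. By A1, $f_u(\lambda x_u)\ge\kappa\lambda^{2h}$ for $\lambda\ge1$. Therefore
$$0\le\int(w-e^{-f_u})\le C\ve\int e^{-f_u/2}\le C\ve x_u,$$
so that $\int w\sim\int e^{-f_u}$.

In both cases $\limsup|qK_\gamma-\cA_1[S]/S|\le C/S$. Letting $S\to\infty$ completes the proof. \QED

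\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Adler, R.J. and Taylor, J.E. (2007). \emph{Random Fields and Geometry}. Springer.
\item Albrecher, H. and Hipp, C. (2007). Lundberg's risk process with tax. \emph{Bl\"atter der DGVFM} 28.
\item Albrecher, H., Renaud, J.-F. and Zhou, X. (2008). A L\'evy insurance risk process with tax. \emph{J. Appl. Probab.} 45.
\item Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30.
\item D\c{e}bicki, K., Hashorva, E. and Liu, P. (2017). Extremes of $\gamma$-reflected Gaussian processes with stationary increments. \emph{ESAIM Probab. Stat.} 21. arXiv:1511.09234.
\item D\c{e}bicki, K. and Liu, P. (2016). Extremes of stationary Gaussian storage models. \emph{Extremes} 19. arXiv:1506.05821.
\item D\c{e}bicki, K. and Liu, P. (2018). Extremes of nonstationary Gaussian fluid queues. \emph{Adv. Appl. Probab.} 50. arXiv:1702.03143.
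\item Dieker, A.B. (2005). Extremes of Gaussian processes over an infinite horizon. \emph{Stochastic Process. Appl.} 115.
\item Dieker, A.B. and Yakir, B. (2014). On asymptotic constants in the theory of extremes for Gaussian processes. \emph{Bernoulli} 20.
\item Hashorva, E. and Ji, L. (2014). Approximation of passage times of $\gamma$-reflected processes with fBm input. \emph{J. Appl. Probab.} 51. arXiv:1310.3114.
\item Hashorva, E., Ji, L. and Piterbarg, V.I. (2013). On the supremum of $\gamma$-reflected processes with fractional Brownian motion as input. \emph{Stochastic Process. Appl.} 123. arXiv:1306.2000.
\item H\"usler, J. and Piterbarg, V.I. (1999). Extremes of a certain class of Gaussian processes. \emph{Stochastic Process. Appl.} 83.
\item H\"usler, J. and Piterbarg, V.I. (2004). Limit theorem for maximum of the storage process with fractional Brownian motion as input. \emph{Stochastic Process. Appl.} 114.
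\item Kwapie\'n, S. (1994). A remark on the median and the expectation of convex functions of Gaussian vectors. In \emph{Probability in Banach Spaces 9}. Birkh\"auser.
\item Liu, P., Hashorva, E. and Ji, L. (2015). On the $\gamma$-reflected processes with fBm input. \emph{Lith. Math. J.} 55. arXiv:1402.2628.
\item Piterbarg, V.I. (1996). \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}. American Mathematical Society.
\item Piterbarg, V.I. (2001). Large deviations of a storage process with fractional Brownian motion as input. \emph{Extremes} 4.
\end{list}

\end{document}
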